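# Sharp Kibble–Zurek laws for miscible–immiscible phase separation in two-component Bose–Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how domains form when a binary Bose–Einstein condensate is ramped slowly through its miscibility threshold by an atom–atom interaction. Simulations have suggested that the bifurcation delay and the domain number scale with the quench time as $\tau_Q^{-1/2}$ and $\tau_Q^{-1/4}$. For the nonlinear Gross–Pitaevskii equations with weak Wigner noise, we prove that the delay and the number of domains formed scale as $(\Lambda/\tau_Q)^{1/2}$ and $(\Lambda/\tau_Q)^{1/4}$, and we find both prefactors. Here $\Lambda$ is the logarithm of the inverse noise amplitude, and it grows like $\frac18\ln\tau_Q$ at fixed density. Thus the exponents $(\nu,z)=(1/2,2)$ are exact, while the pure power laws are not. We also obtain the polarization in closed form through its first nonlinear saturation. It is a Landau–Lifshitz breather with a Gaussian envelope, and its domain walls are asymptotically equally spaced. The estimates are uniform in the system size.

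*Keywords:* Kibble–Zurek mechanism, phase separation, Bose–Einstein condensate, logarithmic correction

## 1. Introduction

A system swept through a phase transition falls out of equilibrium and orders in patches. The Kibble–Zurek (KZ) argument [1, 2] estimates the size of the patches from the critical exponents $\nu$ and $z$. It gives neither their exact number nor their shape and arrangement.

Binary Bose–Einstein condensates (BECs) are well suited to these questions. Ramping a Rabi coupling gives $(\nu,z)=(1/2,1)$ [3, 4], and the corresponding domain scaling has now been measured [5]. Jiang, Wu, Ye and Lee [6] ramped an interaction strength instead. They obtained $(\nu,z)=(1/2,2)$ from the Bogoliubov spectrum, and fitted $b_d\propto\tau_Q^{-0.4937}$ and $N_d\propto\tau_Q^{-0.2510}$ to the simulated bifurcation delay and domain number. This approach was later extended to power-law ramps [7]. The power $1/4$ also appears at a discontinuous transition of a spin-1 gas [8]. For a chemical-potential quench of a planar mixture, simulated domain positions have been described by Poisson statistics [9].

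Analytical treatments have relied on linearization. Airy-function solutions of the Bogoliubov equations are known for spinor gases [10, 11], and [11] also relates semi-regular domains to a conservation law. Lythe [12] and Chesler, García-García and Liu [13] found that weak noise produces logarithmic delays in dissipative models. We know of no derivation of the laws of [6] from the nonlinear equations.

In this paper we give such a derivation, and it changes the laws. Let $n$ be the total density, $g$ the critical coupling and $e^{-\Lambda}$ the noise amplitude on the KZ scale. For slow quenches we prove

$$
b_d\sim4\left(\frac{g\Lambda}{\sqrt3\,n\tau_Q}\right)^{1/2},\qquad
\frac{N_d}{L}\sim\frac1\pi\left(\frac{gn\Lambda}{\sqrt3\,\tau_Q}\right)^{1/4}\sim\frac{\sqrt{n\,b_d}}{2\pi}.
\tag{1}
$$

The sign $\sim$ means that the ratio tends to one in probability. The count $N_d$ holds from the appearance of the domains through their first saturation, and we find the whole polarization profile during that time.

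We borrow several ideas. The formal reduction of a nearly symmetric mixture to the Landau–Lifshitz equation appears in [14]. Breathers of Akhmediev type [15] are known for that equation [16]. Our error estimate is a modulated-energy argument [17, 18], and the passage from linear to nonlinear instability follows the strategy of [19]. The main new ingredient is a modulated energy that grows at less than twice the rate of the selected mode. Its estimate is uniform in the volume and the sound speed, and remains valid where one component vanishes.

Section 2 specifies the model and the noise. Section 3 solves the Bogoliubov dynamics. Section 4 states and proves the nonlinear scaling laws, and Section 5 discusses their scope.

## 2. Model

We take the mixture simulated in [6], with equal masses, background densities $n/2$, and a ring of length $L$. With $\hbar$ and the atomic mass set to one, the Gross–Pitaevskii equations (GPEs) in the physical variables $x_{\rm p},t_{\rm p}$ are

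$$
i\partial_{t_{\rm p}}\Psi_j=\left[-\tfrac12\partial_{x_{\rm p}}^2+g_{jj}|\Psi_j|^2+g_{12}|\Psi_{3-j}|^2\right]\Psi_j ,
$$

where $g_{11}=g_{12}=g$ and $g_{22}=g(1-t_{\rm p}/\tau_Q)$. Smooth data give global smooth solutions of this one-dimensional cubic system.

The KZ scales are

$$
\hat t=\left(\frac{2\tau_Q}{gn}\right)^{1/2},\qquad \hat x=(\hat t/2)^{1/2},\qquad \mu=(8gn\tau_Q)^{-1/4}.
$$

Put $s=t_{\rm p}/\hat t$, $\xi=x_{\rm p}/\hat x$ and $\ell=L/\hat x$. Then $g-g_{22}=4g\mu^2s$, and a slow quench means $\mu\to0$.

Let $\psi=(\Psi_1,\Psi_2)^T/\sqrt n$, with the background phase of each component removed. Write $\rho=|\psi|^2$ and $\mathbf S=\psi^\dagger\boldsymbol\sigma\psi$, where $\boldsymbol\sigma$ denotes the Pauli matrices. The GPEs become

$$
i\psi_s=-\psi_{\xi\xi}+V\psi,\qquad V=p+q\sigma_3,\qquad (p,q)=\nabla W(\rho-1,S_3),
\tag{2}
$$

$$
W(r,m)=\tfrac14\left[\mu^{-2}r^2-s(r-m)^2\right].
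$$

At a time $s_0<0$ we perturb the miscible ground state:

$$
\psi(s_0)=\left(1+\frac r2\right)e^{i(\theta+m\sigma_2-\phi\sigma_3)/2}\,\frac1{\sqrt2}\binom11 .
\tag{3}
$$

To first order, $\mathbf S=(1+r,\phi,m)$, and the current $\operatorname{Im}\psi^\dagger\psi_\xi$ is $j=\theta_\xi/2$. Put $Y=(r,m)^T$ and $\Theta=(\theta,-\phi)^T$. At wave number $k$, the linearization of (2) is

$$
Y'=k^2\Theta,\qquad \Theta'=-(k^2+G)Y,\qquad
G=\begin{pmatrix}\mu^{-2}-s&s\\ s&-s\end{pmatrix}.
\tag{4}
$$

The eigenvalues of $G$ are

$$
G_\pm=\frac{1\pm\sqrt{1+4\mu^4s^2}}{2\mu^2}-s .
$$

Its eigenvectors are $(\cos\vartheta,\sin\vartheta)$ and $(-\sin\vartheta,\cos\vartheta)$, with $\tan2\vartheta=2\mu^2s$. The components $Y_\pm,\Theta_\pm$ along them describe the sound branch $(+)$ and the soft branch $(-)$. The frequencies are $\omega_\pm^2=k^2(k^2+G_\pm)$.

The noise samples the Wigner function of the Bogoliubov ground state. In every seeded mode, the normalized Fourier coefficients

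$$
\omega_\pm^{1/2}|k|^{-1}Y_\pm,\qquad \omega_\pm^{-1/2}|k|\,\Theta_\pm
\tag{5}
$$

are centred circular Gaussians of variance $\eta^2/\ell$. They are independent, apart from the reality condition linking $k$ and $-k$. The other modes are empty. Vacuum noise has $\eta^2=1/(n\hat x)$. We set $\Lambda=\ln(1/\eta)$.

We let $\mu\to0$ under the following assumptions. The constant $\alpha$ is fixed but arbitrary, $K$ is a cutoff that depends on $\mu$, and $C_0$ is a sufficiently large absolute constant.

* **(H1)** $\ell\ge\Lambda$ and $\Lambda\le-s_0\le\min(K,\alpha\mu^{-2})$.
* **(H2)** The seeded modes lie in $K^{-1}\le|k|\le K$ and include all soft modes with $1\le|k|\le\Lambda$. If any sound mode is seeded, then $K\ge1/\mu$.
* **(H3)** $\mu^\alpha\le\eta\le\min(\mu^{1/\alpha},K^{-C_0})$.

There is no upper bound on $\ell$. Two regimes are of particular interest.

*Fixed density.* Keep $g$ and $n$ fixed, put vacuum noise in the soft branch, and take $K=\tau_Q^c$ with $c>0$ small. Then

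$$
\Lambda=\tfrac18\ln\frac{n^3\tau_Q}{2g}.
\tag{6}
$$

*Mean-field limit.* Keep $gn$ fixed and start from any fixed ratio $g_{22}/g>1$. Take $K$ of order $\mu^{-2}$, and put vacuum noise in both branches up to the inverse healing length. The assumptions hold as $n\to\infty$ with $\tau_Q$ a small power of $n$.

The observables are those of [6]. The polarization is $J_z=S_3/\rho$, taken to be zero where $\rho=0$. Its spatial standard deviation is $\Delta J_z$. The delay $b_d$ is the value of $g-g_{22}$ when $\Delta J_z$ first reaches a threshold $\delta$. The domain number $N_d$ is the number of sign changes of $J_z$ on a uniform grid.

We write $\langle\cdot\rangle$ for the spatial mean and $\|f\|^2=\mathbb E\langle|f|^2\rangle$. Constants $c,C>0$ may depend on $\alpha$, but the exponents in $K^C$ and $\Lambda^C$ are absolute.

## 3. Bogoliubov excitations and wave-number selection near the critical point

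Near the critical point $\omega_-^2\approx k^2(k^2-s)$. A soft mode therefore gains a factor $e^\Gamma$, where

$$
\Gamma(k,s)=\tfrac23|k|(s-k^2)_+^{3/2}.
$$

For $s>0$ this is largest at $|k|=\sqrt s/2$, which is half the edge of the unstable band. At that point $\Gamma=\sqrt3s^2/8$ and $\partial_k^2\Gamma=-4s/\sqrt3$.

Let $s_*$ be the large root of

$$
\eta^2e^{\sqrt3s_*^2/4}=2\cdot3^{1/4}\sqrt{\pi s_*},\qquad\text{so that}\qquad
s_*^2=\frac8{\sqrt3}\left(\Lambda+\tfrac18\ln\Lambda+O(1)\right).
\tag{7}
$$

We introduce *saturation units* $x=\sqrt{s_*}\,\xi$ and $t=s_*s$, and put $t_*=s_*^2$ and $t_0=s_*s_0$. Equations (2) and (4) keep their form. In $W$ and $G$, the parameter $\mu$ becomes $\mu_*=\mu\sqrt{s_*}$ and $s$ becomes $\kappa=t/t_*$. We also define

$$
\gamma=\frac{\sqrt3}4,\qquad T=t-t_*,\qquad y(t)=\frac{t_*^2-\max(t,0)^2}{2t_*},\qquad y_0=y(0).
$$

By (7), $\eta=e^{-(\gamma+o(1))y_0}$, where $\gamma=0.433\ldots$

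**Lemma 1.** *Let $m,\phi,j$ and $p=(GY)_1/2$ refer to the solution of (4) in saturation units, and let $0\le l\le8$.*

*(i) For $t_0\le t\le t_*$,*

$$
\|\partial_x^l(m,\phi)\|\le Ce^{-0.4y},\qquad \|\partial_x^l(p,j/\mu_*)\|\le C\mu^ce^{-0.4y}.
$$

*(ii) Let $Z(x)$ be the part of $m(x,t_*)$ with positive wave numbers, normalized by $\|Z\|=1$. It is a stationary circular Gaussian field, its largest Fourier weight tends to zero, and $\|\partial_x^l(Z_x-\frac i2Z)\|\to0$. For fixed $T\le0$,*

$$
\|\partial_x^l(m-\sqrt2e^{\gamma T}\operatorname{Re}Z)\|+\|\partial_x^l(\phi+\sqrt3m)\|\to0 .
$$

*Proof.* We work in KZ units at fixed $k$. Let $z_k$ be the Euclidean norm of the initial coefficients (5), so that $\mathbb Ez_k^2\le4\eta^2/\ell$. In the eigenbasis,

$$
Y_\pm'=k^2\Theta_\pm\pm\vartheta'Y_\mp,\qquad
\Theta_\pm'=-(k^2+G_\pm)Y_\pm\pm\vartheta'\Theta_\mp ,
\tag{8}
$$

with $|\vartheta'|\le\mu^2$ and $|\vartheta''|\le C\mu^4$. Define the sound amplitude by $Q^2=k^2|\Theta_+|^2+(k^2+G_+)|Y_+|^2$. Since $G_+\asymp\mu^{-2}$, $|G_-|\le2|s|$ and $|\vartheta|\le\mu^2|s|$,

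$$
|p|+|j|/\mu\le CQ/\mu+C\mu(1+|s|)^2(1+|k|)(|Y_-|+|\Theta_-|).
\tag{9}
$$

*Weakly amplified modes.* The energy $\mathcal E=k^2|\Theta|^2+Y^\dagger(k^2+G)Y$ does not increase, because $G'\le0$. Initially it is at most $K^Cz_k^2$. We have $G\ge0$ for $s\le0$ and $G\ge-2s$ for $s\ge0$. Hence $|Y|+|\Theta|\le K^Cz_k$ whenever $s\le0$ or $|k|\ge\Lambda$.

For $|k|\le1$ and $s>0$ we have $|Y'|\le\mathcal E(s_0)^{1/2}+\sqrt{2s}|Y|$. This costs only an extra factor $\exp(Cs_*^{3/2})=\mu^{-o(1)}$.

Equation (8) and $G_+'\le0$ give $Q'\le\mu K^C(|Y_-|+|\Theta_-|)$, and (H2) gives $Q(s_0)\le\mu K^Cz_k$. In all these ranges, therefore,

$$
|Y|+|\Theta|+|p|+|j|/\mu+Q/\mu\le K^C\mu^{-o(1)}z_k .
\tag{10}
$$

Their contribution to any norm in the lemma is at most $K^C\mu^{-o(1)}\eta$. This is below $e^{-0.42y_0}$ if $C_0$ is large.

*Adiabatic stage.* Now let $1\le|k|\le\Lambda$ and $s\le-\Lambda$. For each pair in (5), form the first entry plus or minus $i$ times the second. These four amplitudes obey $\mathbf c'=(i\Omega+E)\mathbf c$, where $\Omega$ is diagonal with entries $\pm\omega_+,\pm\omega_-$, and $E$ has zero diagonal.

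The entries of $E$ are combinations of $\omega_\pm'/\omega_\pm$ and $\vartheta'(\omega_+/\omega_-)^{\pm1/2}$. Since $G_-\asymp|s|\le\alpha\mu^{-2}$, we have $E=O(|s|^{-1})$ and $E'=O(|s|^{-2})$. All differences $\Omega_a-\Omega_b$ have size at least $c|s|^{1/2}$ and logarithmic derivative $O(|s|^{-1})$.

The near-identity transformation with off-diagonal entries $iE_{ab}/(\Omega_a-\Omega_b)$ removes $E$ and leaves a remainder $O(|s|^{-5/2})$. The propagator is thus a diagonal unitary matrix plus $O(\Lambda^{-3/2})$. At $s=-\Lambda$ all coefficients (5) are $O(z_k)$. The soft pair still has covariance $\eta^2/\ell$ times the identity, with relative error $o(1)$.

*Critical stage.* For the same $k$ and $-\Lambda\le s\le s_*$, we rewrite (8) as

$$
Y_\pm''+(\omega_\pm^2-\vartheta'^2)Y_\pm=\pm(2\vartheta'Y_\mp'+\vartheta''Y_\mp).
$$

With $Q_1=|Y_+'|+\omega_+|Y_+|$, this gives

$$
Q_1(s)\le CQ_1(-\Lambda)+C\mu^2\int_{-\Lambda}^s(|Y_-|+|Y_-'|),
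$$

$$
Y_-''=k^2(s-k^2)Y_-+O\big(\mu^2\Lambda^C(|Y_-|+Q_1)\big).
$$

The two previous steps bound $Q_1(-\Lambda)$ both by $\mu K^Cz_k$ and by $\mu^{-1/2}\Lambda^Cz_k$.

The leading equation for $Y_-$ is Airy's equation. By the standard asymptotics [20, §9.7], its propagator from $s'$ to $s$ is bounded by $\Lambda^Ce^{\Gamma(k,s)-\Gamma(k,s')}$. Duhamel's formula and Gronwall's inequality then give

$$
m_k=c_1\operatorname{Ai}\big(|k|^{2/3}(s-k^2)\big)+c_2\operatorname{Bi}\big(|k|^{2/3}(s-k^2)\big)+O(\mu\Lambda^Ce^\Gamma z_k).
\tag{11}
$$

The same error bound holds for the derivative, and $\phi_k=-m_k'/k^2$. Inserting these bounds in the estimate for $Q_1$ and in (9) gives

$$
|p|+|j|/\mu\le(K^C+\mu\Lambda^Ce^\Gamma)z_k.
\tag{12}
$$

Matching at $s=-\Lambda$ shows that $(c_1,c_2)$ has covariance $\pi|k|^{4/3}\eta^2/\ell$ times the identity, with relative error $o(1)$. Well inside the unstable band,

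$$
\mathbb E|m_k|^2=(1+o(1))\frac{\eta^2}{\ell}\frac{|k|}{\sqrt{s-k^2}}\,e^{2\Gamma}.
$$

For $s_*/2\le s\le s_*$ the peaks at $\pm\sqrt s/2$ have width of order $s^{-1/2}$. This is much larger than the mode spacing $2\pi/\ell$, so Laplace's method gives

$$
\|m\|^2=(1+o(1))\frac{\eta^2e^{\sqrt3s^2/4}}{2\cdot3^{1/4}\sqrt{\pi s}}=(1+o(1))\sqrt{s_*/s}\;e^{-2\gamma y}.
$$

On the peaks the Bi term dominates and $\phi_k=-(\sqrt3+o(1))m_k$ in mean square. For fixed $T$, the peak wave number and growth rate in saturation units tend to $1/2$ and $\gamma$. The largest weight of $Z$ is $O(\sqrt{s_*}/\ell)$. Together with (10) and (12), this proves (ii), and also (i) for $s\ge s_*/2$.

For $s\le s_*/2$, (11) gives the bound $\Lambda^Ce^{-\gamma y}$. Here $y\ge3y_0/4$, so the factor $\Lambda^C$ is absorbed when $\gamma$ is replaced by $0.4$. ∎

## 4. Kibble–Zurek scalings

We now return to the nonlinear GPEs. The limiting profile and the limiting spin fluctuation are

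$$
\mathcal J(w)=\frac{\sqrt3\,(1+|w|^2)\operatorname{Re}w}{(1+|w|^2)^2-3(\operatorname{Im}w)^2},\qquad
w(x,t)=\sqrt{\tfrac23}\,Z(x)\,e^{\gamma T},
\tag{13}
$$

$$
\mathcal D(T)^2=\int_0^\infty e^{-I}\,\mathcal G\!\left(\gamma T+\tfrac12\ln\tfrac{2I}3\right)dI,\qquad
\mathcal G(u)=\frac{3}{4\cosh u\sqrt{4\cosh^2u-3}} .
\tag{14}
$$

**Theorem.** *Let $\psi$ solve (2) with initial state (3), and let $\mu\to0$ under (H1)–(H3). Fix any $T_1>0$.*

*(a) The polarization satisfies*

$$
\mathbb E\sup_{t_0\le t\le t_*+T_1}\big\langle|J_z-\mathcal J(w)|^2\big\rangle\to0 .
$$

*(b) Uniformly on the same interval, $\Delta J_z-\mathcal D(T)\to0$ in probability. The function $\mathcal D$ increases strictly from $0$ to a maximum $\mathcal D_{\max}>1/2$. For $0<\delta<\mathcal D_{\max}$, let $T_\delta$ be the first root of $\mathcal D=\delta$. Then, in probability,*

$$
b_d=4g\mu^2\left(s_*+\frac{T_\delta+o(1)}{s_*}\right).
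\tag{15}
$$

*(c) Let the grid spacing in saturation units tend to any number in $(0,2\pi)$. Then, in probability and uniformly for $|T|\le T_1$,*

$$
N_d=(1+o(1))\frac{\ell\sqrt{s_*}}{2\pi}.
\tag{16}
$$

*All but a fraction $o(1)$ of the domains have a width within one grid spacing of $2\pi$.*

*(d) In KZ units, let $\bar S_3$ be the moving average of $S_3$ over a length $\ell'$. For $1\le s\le1/(8\mu^2)$,*

$$
\mathbb E\langle|\partial_\xi S_3|\rangle\le Cs^{1/2},\qquad
\mathbb E\langle|\bar S_3|\rangle\le o(1)+Cs^{3/2}/\ell' .
$$

Equations (7), (15) and (16) give (1). The proof compares $\psi$ first with the linear solution and then with a breather. Both comparisons use the following estimate.

**A modulated energy.** We use saturation units. A *reference* consists of a smooth density $R$ with $|R-1|\le0.01$, a smooth real field $U$, and a smooth unit vector field $\mathbf v$. Put

$$
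\tilde{\mathbf S}=R\mathbf v,\qquad \mathbf B=\frac{\tilde{\mathbf S}_x}{2R},\qquad A=iU+\mathbf B\cdot\boldsymbol\sigma,\qquad D=\partial_x-A .
$$

Let $(\tilde p,\tilde q)=\nabla W(R-1,\tilde S_3)$ and $\tilde V=\tilde p+\tilde q\sigma_3$. The residuals of the spin and velocity equations are

$$
\begin{aligned}
\mathbf f&=\tilde{\mathbf S}_t+2(U\tilde{\mathbf S}+\mathbf B\times\tilde{\mathbf S})_x-2\tilde q\,\mathbf e_3\times\tilde{\mathbf S},\\
f_0&=U_t+(U^2+\tilde p-|\mathbf B|^2)_x+\tilde q_xv_3-\mathbf v\cdot\mathbf B_{xx}.
\end{aligned}
$$

The parts of $\mathbf f$ along and across $\mathbf v$ are

$$
f_\parallel=R_t+2(RU)_x,\qquad
\mathbf f_\perp=R(\mathbf v_t+2U\mathbf v_x-2\tilde q\,\mathbf e_3\times\mathbf v)-(R\,\mathbf v\times\mathbf v_x)_x .
\tag{17}
$$

We also need

$$
\mathcal R^2=\big\langle f_0^2+|\mathbf f|^2+|\mathbf f_x|^2+f_\parallel^2/\mu_*^2\big\rangle,\qquad
\Xi=\tilde V_x-[A,\tilde V]-A_{xx}-2A_xA-iA_t .
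$$

A prefix $\delta$ denotes the solution minus the reference, as in $\delta\rho=\rho-R$. Let $\Pi_\pm=(1\pm\mathbf v\cdot\boldsymbol\sigma)/2$ and

$$
\mathcal N=\rho-\mathbf S\cdot\mathbf v=2|\Pi_-\psi|^2 .
$$

Since $|\mathbf S|=\rho$, we have $|\delta\mathbf S|^2=\delta\rho^2+2R\mathcal N$. For a weight $\lambda>0$, the modulated energy is

$$
F=\big\langle|D\psi|^2+W(\delta\rho,\delta S_3)+\lambda\mathcal N\big\rangle .
$$

**Lemma 2.** *Suppose that $|U_x|,|R_x|,|\mathbf v_x|,|\mathbf B_x|$ and $|\Xi|$ are at most $\beta(t)\le C$, and that $\mu_*$ is small. If $0\le\kappa\le2$ and $\lambda=30$, then*

$$
F\asymp\big\langle|D\psi|^2+\delta\rho^2/\mu_*^2+|\delta\mathbf S|^2\big\rangle,\qquad
\frac{d\sqrt F}{dt}\le(0.6\kappa+C\beta)\sqrt F+C\mathcal R .
\tag{18}
$$

*If $-K\le\kappa\le0$ and $\lambda=K^{-5}$, then*

$$
\frac{d\sqrt F}{dt}\le C(K^{-2}+K^C\beta)\sqrt F+K^C\mathcal R .
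\tag{19}
$$

*Proof.* Write $I_0=\operatorname{Im}\psi^\dagger D\psi$ and $\psi^\dagger\boldsymbol\sigma D\psi=\mathbf H+i\mathbf I$, with $\mathbf H,\mathbf I$ real. We differentiate the three parts of $F$ in turn.

Applying $D$ to the GPE gives

$$
i(D\psi)_t=(-\partial_x^2+V-2A_x)D\psi+\big(\Xi+\delta V_x-[A,\delta V]\big)\psi .
\tag{20}
$$

Since $[A,\delta V]=2i\,\delta q\,(\mathbf B\times\mathbf e_3)\cdot\boldsymbol\sigma$, it follows that

$$
\frac d{dt}\langle|D\psi|^2\rangle=\big\langle-4U_x|D\psi|^2+2\operatorname{Im}(D\psi)^\dagger\Xi\psi-2\delta p_xI_0-2\delta q_xI_3+4\delta q(\mathbf B\times\mathbf H)_3\big\rangle .
\tag{21}
$$

The local balance laws of the GPE are

$$
\rho_t=-2(I_0+U\rho)_x,\qquad
\mathbf S_t=-2(\mathbf I+U\mathbf S+\mathbf B\times\mathbf S)_x+2q\,\mathbf e_3\times\mathbf S .
\tag{22}
$$

We also have $\mathbf S_x=2\mathbf H+2\rho\mathbf B$, and hence $\delta\mathbf S_x=2\mathbf H+2\delta\rho\,\mathbf B$. Subtract the reference equations from (22) and integrate by parts. With $W=W(\delta\rho,\delta S_3)$, this gives

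$$
\begin{aligned}
\frac d{dt}\langle W\rangle=\big\langle&2\delta p_xI_0+2\delta q_xI_3-4\delta q(\mathbf B\times\mathbf H)_3-2U_xW-2\delta q(\mathbf B_x\times\delta\mathbf S)_3\\
&-\delta p\,f_\parallel-\delta q\,f_3-\tfrac14\kappa_t(\delta\rho-\delta S_3)^2\big\rangle .
\end{aligned}
\tag{23}
$$

The first three terms cancel the last three terms of (21). The final term is nonpositive.

Next, (17) and (22) give

$$
\frac d{dt}\langle\mathbf S\cdot\mathbf v\rangle=\big\langle2\mathbf I\cdot\mathbf v_x+\mathbf S\cdot(\mathbf v\times\mathbf v_{xx})+2\delta q(\mathbf e_3\times\mathbf S)\cdot\mathbf v+\mathbf S\cdot\mathbf f_\perp/R\big\rangle .
$$

An integration by parts turns the second term into $-2\mathbf H\cdot(\mathbf v\times\mathbf v_x)$. We use the identity $(\mathbf v_x-i\mathbf v\times\mathbf v_x)\cdot\boldsymbol\sigma=2\Pi_-\,\mathbf v_x\cdot\boldsymbol\sigma$ and the conservation of $\langle\rho\rangle$ to obtain

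$$
\frac d{dt}\langle\mathcal N\rangle=-\big\langle4\operatorname{Im}(\Pi_-\psi)^\dagger(\mathbf v_x\cdot\boldsymbol\sigma)D\psi+2\delta q\,\delta\mathbf S\cdot(\mathbf v\times\mathbf e_3)+\delta\mathbf S\cdot\mathbf f_\perp/R\big\rangle .
\tag{24}
$$

It remains to control the term with $\Xi$. Choose locally a spinor $\Phi$ with spin density $\tilde{\mathbf S}$ and current $RU$. Every vector in $\mathbb C^2$ is uniquely of the form $(ih_0+\mathbf h\cdot\boldsymbol\sigma)\Phi$ with real coefficients. Applied to $\Phi_x$, this shows that $D\Phi=0$. In the same way we can write

$$
i\Phi_t+\Phi_{xx}-\tilde V\Phi=(h_0+i\mathbf h\cdot\boldsymbol\sigma)\Phi ,
$$

and computing $\tilde{\mathbf S}_t$ gives $\mathbf h=\mathbf f/(2R)$. Applying $D$ as in (20) yields

$$
-\Xi\Phi=\big[h_{0,x}+(i\mathbf h_x-2\mathbf h\times\mathbf B)\cdot\boldsymbol\sigma\big]\Phi .
$$

The definition of $\Xi$ gives $\operatorname{Re}\Phi^\dagger\Xi\Phi=Rf_0$, which determines $h_{0,x}$. Hence $|\Xi\Pi_+|\le C(|f_0|+|\mathbf f|+|\mathbf f_x|)$. Since $\rho\le R+|\delta\rho|$ and $|\Xi|\le\beta$,

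$$
|\Xi\psi|\le C|\Xi\Pi_+|+\beta|\delta\rho|+\beta\sqrt{\mathcal N}.
\tag{25}
$$

Suppose that $0\le\kappa\le2$. Then $W+30\mathcal N\ge\delta\rho^2/(8\mu_*^2)+27\mathcal N$, which gives the equivalence in (18). Apart from the middle term of (24), every surviving term in $dF/dt$ is at most $C\beta F+C\mathcal R\sqrt F$.

In that middle term, $2\delta q=\kappa(\delta\rho-\delta S_3)$, and $\mathbf v\times\mathbf e_3$ is perpendicular to $\mathbf e_3$. Its contribution is therefore at most

$$
30\kappa\big\langle\tfrac12|\delta\mathbf S|^2+|\delta\rho||\delta\mathbf S|\big\rangle\le\kappa\left(\frac{30.3}{27}+C\mu_*\right)F\le1.2\kappa F .
$$

This proves (18).

If $-K\le\kappa\le0$, then $W\ge\delta\rho^2/(4\mu_*^2)$ and $\delta q^2\le KW$. The same term now contributes at most $C(\lambda K)^{1/2}F=CK^{-2}F$. The other estimates lose only powers of $K$, which proves (19). ∎

**From the initial state to the onset of domains.** The linear solution has rare large values on a long ring, so we cut it off. Take a smooth partition of unity on the ring times $[t_0,t_*]$, with supports (cells) of size of order one. Call a cell *good* if $m,\phi,p,j/\mu_*$ and their first five $x$-derivatives are bounded on it by $e^{-y/3}$.

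Let $f$ be one of these Gaussian fields, and let $|\cdot|_1$ be the $H^1$ norm across the cell. For every $d\ge2$,

$$
\sup_{\rm cell}|f|^d\le C_d\int\big(|f|_1^d+|f|_1^{d-1}|f_t|_1\big)\,dt .
$$

By (4), a time derivative costs a factor $C(1+|\kappa|)$ in the bounds of Lemma 1 for $m$ and $\phi$. For $p$ and $j/\mu_*$ it costs a fixed power of $1/\mu$, which the factor $\mu^{c(d-1)}$ absorbs for large $d$. Gaussian moment bounds and Markov's inequality give, for large $d$,

$$
\mathbb P(\text{a given cell is not good})\le C(1+|\kappa|)e^{-dy/15}\le Ce^{-2y}.
\tag{26}
$$

Let $\chi$ be the sum of the partition functions of the good cells. The first reference is

$$
R=1+\chi r,\qquad U=\chi j,\qquad \mathbf v=\frac{(1,\chi\phi,\chi m)}{|(1,\chi\phi,\chi m)|}.
$$

The identities

$$
(1-\mu_*^2\kappa)r=\mu_*^2(2p-\kappa m),\qquad
\tilde p=\chi p+\tfrac\kappa2(Rv_3-\chi m),\qquad
f_\parallel=\chi_tr+2\chi_xj+2(\chi^2rj)_x
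$$

show that no negative power of $\mu_*$ survives in $\Xi$ or $\mathcal R$. They also show that $R\to1$ uniformly.

Where $\chi\equiv1$, the linear parts of the residuals vanish by (4), so the residuals are quadratic in $e^{-y/3}$. Elsewhere they are linear in $e^{-y/3}$, and (26) bounds the probability of that case. Thus we may take

$$
\beta=C(1+|\kappa|)^Ce^{-y/3},\qquad\text{and}\qquad \|\mathcal R\|\le C(1+|\kappa|)^Ce^{-2y/3}.
$$

The initial state (3) agrees with this reference to first order where $\chi\equiv1$. Gaussian moments and (26) therefore give $\|\sqrt{F(t_0)}\|\le K^C\eta^2$.

Since $|t_0|\le K^2$, the amplification in (19) up to $t=0$ is bounded. Changing the weight to $\lambda=30$ costs another power of $K$. With this weight and $C_0$ large,

$$
\Big\|\sup_{t\le0}\sqrt F\Big\|\le K^Ce^{-2y_0/3}\le e^{-0.65y_0}.
$$

Fix a large $M$ and put $t_M=t_*-M$, so that $y(t_M)=M+o(1)$. On $[0,t_M]$ we have $y_t=-\kappa$, $\int\beta\,dt\le C$ and $y(t)-y(t_M)\ge(t_M-t)/4$. Integrate (18) for each realization of the noise and then take the mean square:

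$$
\Big\|\sup_{t\le t_M}\sqrt F\Big\|\le Ce^{-0.6M}\left(e^{-0.05y_0}+\int_0^{t_M}e^{-y/15}dt\right)\le Ce^{-2M/3}+o(1).
\tag{27}
$$

Here and below, $o(1)$ refers to $\mu\to0$ at fixed $M$, and $C$ does not depend on $M$.

**Nonlinear saturation.** The second reference comes from the Landau–Lifshitz equation $\mathbf v_t=\mathbf v\times(\mathbf v_{xx}+v_3\mathbf e_3)$. In the coordinate $\zeta=(v_3-iv_2)/(1+v_1)$, it reads

$$
(1+|\zeta|^2)(i\zeta_t+\zeta_{xx})-2\bar\zeta\zeta_x^2+(1-\zeta^2)\operatorname{Re}\zeta=0 .
\tag{28}
$$

Consider the smooth function

$$
\zeta(w)=\frac{2\sqrt3\operatorname{Re}w}{|w|^2+1+i\sqrt3(|w|^2-1)}=\frac{h_1}{h_2},
$$

where $h_1=\sqrt3\cos(\arg w)$, $h_2=\cosh u+i\sqrt3\sinh u$ and $u=\ln|w|$.

It solves (28) exactly when $w$ is a constant multiple of $e^{ix/2+\gamma t}$. Indeed, $h_{1,xx}=-h_1/4$ and $h_{1,x}^2=(3-h_1^2)/4$. After multiplication by $|h_2|^2h_2/h_1$, equation (28) becomes

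$$
(|h_2|^2+h_1^2)\left(-\frac{ih_{2,t}}{h_2}-\frac14\right)-\frac{3-h_1^2}2+\left(h_2-\frac{h_1^2}{h_2}\right)\operatorname{Re}h_2=0 .
$$

This holds because $ih_{2,t}=h_2/4-\operatorname{Re}h_2$ and $|h_2|^2=4(\operatorname{Re}h_2)^2-3$.

The polarization of this breather is $v_3=\mathcal J(w)$. The function $\zeta$ and each of its space and time derivatives are $O(\min(1,|w|))$. For small $w$,

$$
\mathbf v=\mathbf e_1+\sqrt3\operatorname{Re}w\,(\mathbf e_3-\sqrt3\mathbf e_2)+O(|w|^2).
\tag{29}
$$

Now take the random $w$ of (13). Call a spatial cell good if $|Z|\le M$ on it and if $Z_x-\frac i2Z$ and its first six derivatives are at most $\varepsilon_\mu$ there. Let $\varepsilon_\mu\to0$ slowly enough. By Lemma 1(ii), a cell then fails to be good with probability at most $e^{-M^2}+o(1)$.

Build a cutoff $\chi(x)$ from the good cells as before. Let $\mathbf v$ have the coordinate $\chi\,\zeta(w)$, and put

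$$
U=0,\qquad R=1-\mu_*^2\left(v_3-\tfrac12v_3^2+|\mathbf v_x|^2\right).
$$

For $-M\le T\le T_1$ we have $\kappa=1+o(1)$. Using $\mathbf v\cdot\mathbf v_{xxx}=-\frac32(|\mathbf v_x|^2)_x$, we find

$$
f_0=(\kappa-1)\left(\tfrac12v_3-\tfrac14v_3^2\right)_x+O(\mu_*^2),\qquad f_\parallel=O(\mu_*^2),
$$

$$
\mathbf f_\perp=\mathbf v_t-\mathbf v\times(\mathbf v_{xx}+\kappa v_3\mathbf e_3)+O(\mu_*^2).
$$

On good cells, the derivatives of $w$ agree with those of an exact exponential up to $o(1)$. Hence $\mathbf f$ and $\mathbf f_x$ are $o(1)$ where $\chi\equiv1$, and they are bounded elsewhere. We may therefore take

$$
\beta=C\min(1,Me^{\gamma T})+o(1),\qquad\text{and}\qquad \|\mathcal R\|\le Ce^{-M^2/2}+o(1).
$$

We change references at $T=-M$. By Lemma 1(ii), (26) and (29), the two choices of $\mathbf v$ and $A$ differ by at most $Ce^{-2M/3}+o(1)$ in the norm $\|\cdot\|$. The two densities differ by $O(\mu_*^2)$. The difference $\Delta A$ is also bounded, so $|\Delta A\,\psi|^2\le C(|\Delta A|^2+\delta\rho^2)$. By the equivalence in (18), the new $\sqrt{F(t_M)}$ obeys the bound (27) as well.

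Since $\int_{-M}^{T_1}\beta\,dT\le C(1+T_1+\ln M)$, inequality (18) now yields

$$
\limsup_{\mu\to0}\Big\|\sup_{-M\le T\le T_1}\sqrt F\Big\|\le C(T_1)M^Ce^{0.6M}e^{-2M/3}=C(T_1)M^Ce^{-M/15}.
\tag{30}
$$

The right side tends to zero as $M\to\infty$.

**Proof of (a).** We have $|J_z-v_3|\le2|\delta\mathbf S|/R$. Before $t_M$, we have $|v_3|\le Ce^{-M/3}$ and $|\mathcal J(w)|\le C|Z|e^{-\gamma M}$. After $t_M$, we have $v_3=\mathcal J(w)$ outside a fixed set whose expected relative length is at most $Ce^{-M^2}+o(1)$. Use (27) and (30), let $\mu\to0$, and then let $M\to\infty$.

**Proof of (b).** At each point, $|Z|^2$ is exponentially distributed and $\arg Z$ is uniform and independent of it. The phase average of $\mathcal J$ is zero. For $a,b>0$, the phase average of $(a+b\cos^2)^{-1}$ is $[a(a+b)]^{-1/2}$. Differentiating in $b$ at $a=4\cosh^2u-3$, $b=3$ shows that the phase average of $\mathcal J^2$ is $\mathcal G(u)$. Thus $\mathbb E\mathcal J^2=\mathcal D^2$.

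Gebelein's inequality [21], in its two-dimensional form, bounds the correlation between functions of $Z(x)$ and $Z(x')$ by $|\mathbb EZ(x)\bar Z(x')|$. The spatial mean square of this covariance is the sum of the squared Fourier weights. That sum tends to zero by Lemma 1(ii). The spatial means of $\mathcal J$ and $\mathcal J^2$ therefore converge to $0$ and $\mathcal D^2$.

This convergence is uniform for $T\le T_1$, because $\partial_T\mathcal J$ is bounded and $|\mathcal J|\le C|w|$. Part (a) transfers it to $\Delta J_z$.

The function $\mathcal G$ is unimodal, and $\ln I$ has a log-concave density. A convolution of two such functions is unimodal [22], so $\mathcal D^2$ is unimodal. It is also analytic and nonconstant, and so it increases strictly up to its maximum.

For a suitable $T$, the range $0.3\le I\le0.3e^2$ corresponds to $|u|\le1/2$. This range has probability above $0.63$, and $\mathcal G(1/2)>0.46$. Hence $\mathcal D_{\max}^2>1/4$.

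Uniform convergence and strict monotonicity imply that the first passage through $\delta$ occurs at $T=T_\delta+o(1)$. Since $s=s_*+T/s_*$, this gives (15).

**Proof of (c).** Let $a$ be the grid spacing. The grid average of $|\delta\mathbf S|$ is at most $\langle|\delta\mathbf S|\rangle+a\langle|\delta\mathbf S_x|\rangle$. Since $\delta\mathbf S_x=2\mathbf H+2\delta\rho\,\mathbf B$, this is at most $C(1+\langle\rho\rangle)^{1/2}\sqrt F$.

The sign of $\mathcal J(w)$ is that of $\operatorname{Re}Z$ at every time. Also, $\min_{|T|\le T_1}|\mathcal J(w)|$ is almost surely positive, with a law independent of $x$ and $\mu$. By (30), $J_z$ has the sign of $\operatorname{Re}Z$ at all but a fraction $o(1)$ of the grid points, uniformly for $|T|\le T_1$.

By Lemma 1(ii), $Z(x+x')-e^{ix'/2}Z(x)\to0$ in mean square for bounded $x'$. Divide the grid into blocks of a fixed number $b$ of points. In all but a fraction $o(1)$ of the blocks, the signs of $J_z$ are those of a cosine with wave number $1/2$.

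Such a block has $ba/(2\pi)+O(1)$ sign changes, and their separations are within $a$ of $2\pi$. Any other block has at most $b$ sign changes. The ring has length $\ell\sqrt{s_*}$, so letting $\mu\to0$ and then $b\to\infty$ proves (c).

**Proof of (d).** In KZ units the energy $\langle|\psi_\xi|^2+W\rangle$ does not increase, because $\partial_sW\le0$. Its initial expectation is at most $K^C\eta^2=o(1)$. From $|S_3|\le\rho$ we get $W\ge-s/2$ for $0\le s\le1/(8\mu^2)$. Hence

$$
\mathbb E\langle|\psi||\psi_\xi|\rangle\le C(1+s)^{1/2}.
$$

Both $|\partial_\xi S_3|$ and the current of the conserved density $S_3$ are bounded by $2|\psi||\psi_\xi|$. The first fact gives the first estimate. For the second, integrate the conservation law over a window of length $\ell'$ and over the times $[0,s]$. The initial term is $\mathbb E\langle|S_3(0)|\rangle=o(1)$, by the first comparison. ∎

## 5. Summary and discussion

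We have derived the bifurcation delay, the domain number and the nonlinear polarization profile for the interaction-driven phase separation of a binary BEC. The result goes beyond the scaling analyses [6, 7] and the linear theories [10–13] in three ways.

First, the scaling laws now come with a proof and with their constants. At fixed density, (1) and (6) give

$$
b_d\propto\left(\frac{\ln\tau_Q}{\tau_Q}\right)^{1/2},\qquad \frac{N_d}{L}\propto\left(\frac{\ln\tau_Q}{\tau_Q}\right)^{1/4}.
$$

The local exponents of these laws are $\frac12-\frac1{16\Lambda}$ and $\frac14-\frac1{32\Lambda}$. For the parameters of [6], formula (6) gives $\Lambda\approx5$, so a power-law fit would easily miss the logarithm. The threshold $\delta$ enters (15) only at relative order $1/\Lambda$. This agrees with the insensitivity to $0.05\le\delta\le0.2$ reported in [6].

Second, the domains have a definite width. Their wave number is half the edge of the unstable band, which is smaller by $\sqrt2$ than the wave number growing fastest at that moment. The walls form a locally periodic array. This contrasts with the Poisson description found for the thermal quench of [9].

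Third, the description includes saturation. Each region peaks when its envelope reaches $|w|=1$, and the limiting profile (13) then attains the values $\pm1$. The contrast subsequently falls, while the walls stay in place.

The theorem has limits. It concerns the one-dimensional GPEs with the symmetric parameters of [6] and weak noise, and we have not optimized $C_0$. In the fixed-density regime the noise is confined to the soft branch and the ramp starts near the critical point. The sharp count (16) covers the first generation of domains, whereas [6] counts at the end of a run. For later times we prove only part (d). It confines any polarization structure of order one at times $s=\tau_Q^{o(1)}$ to lengths $\tau_Q^{1/4+o(1)}$, but it does not determine the final count.

The relation $N_d/L\sim\sqrt{nb_d}/(2\pi)$ is a convenient experimental test, because it contains neither the noise strength nor the quench time. Both sides can be read from images of the polarization in a flat trap, such as the one used in [5]. The same images would test the parameter-free curve (14).
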